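# Gapped Crystalline Mott Phase of Three-Component Repulsive Fermionic Atoms in Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled three-component repulsive Hubbard model in dimensions $d\ge2$ without approximation. We prove that anisotropic interactions produce an insulator with two ground states, a volume-independent gap, and checkerboard order at positive temperature. The two weaker repulsions may differ by an arbitrarily small amount if the strongest exceeds them sufficiently, and the overall size of the repulsion is unrestricted. In this region the paired Mott insulator and the color-selective Mott state are a single low-temperature phase, in which all three colors are localized. We also obtain the double occupancies in closed form, with error bounds.

---

Fermionic atoms in optical lattices have made the Mott insulator accessible to controlled experiments [1]. A quantum gas microscope has recently resolved three-component (three-color) gases with unequal interactions, and has found signatures of selective pairing and selective localization [2]. Half filling is of special interest in these gases, because it corresponds to the noninteger density $3/2$.

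Inaba, Miyatake, and Suga predicted two Mott states at this density, using two-site dynamical mean field theory (DMFT) [3]. In the paired Mott insulator (PMI), each site holds either the least repulsive pair or one atom of the third color. In the color-selective Mott transition (CSMT) state, one color remains itinerant. Their paramagnetic solution passes from one state to the other at a finite difference between the two weaker repulsions. Staggered order has been studied with DMFT [4,5] and the variational cluster approximation [6], for two equal repulsions. All these treatments are approximate.

Rigorous results exist for related models. Kennedy and Lieb proved checkerboard order in the Falicov-Kimball model, where one species is immobile [7]. Quantum Pirogov-Sinai theory treats asymmetric Hubbard models near the atomic limit [8], which the CSMT regime is far from. A recent preprint proves Néel order for two components at strong coupling [9]. To our knowledge, neither a gap nor long-range order has been proved for the half-filled three-component repulsive model.

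In this paper, we prove both. The result covers the strongly anisotropic part of the phase diagram, except for a shrinking neighborhood of the line where the two weaker repulsions coincide. We first give two general criteria, and then apply them to the paired and the color-selective regimes.

Let $\Lambda\subset\mathbb Z^d$ be a cube of side $M$ with open boundaries. The Hamiltonian of Ref. [3] is, up to a constant,

$$
H=\sum_bK_b+\sum_x\sum_{\alpha<\beta}U_{\alpha\beta}\left(n_{x\alpha}-\tfrac12\right)\left(n_{x\beta}-\tfrac12\right),
\tag{1}
$$

where $K_b=-t\sum_\alpha(a^\dagger_{x\alpha}a_{y\alpha}+{\rm h.c.})$ on the bond $b=\langle x,y\rangle$. We label the colors so that $0\le U\equiv U_{12}\le U_{13}\le U_{23}$, and set

$$
\epsilon_1=\frac{U_{13}-U}{2},\qquad \epsilon_2=\frac{U_{23}-U}{2},\qquad w=1+\frac{t}{\epsilon_1}.
$$

For $\alpha=1,2$, let $q_{x\alpha}$ project onto $n_{x\alpha}=n_{x3}$. Dropping a constant, we have $H=\sum_bK_b+H_0$ with

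$$
H_0=\sum_xh_x,\qquad h_x=\epsilon_1q_{x1}+\epsilon_2q_{x2}+Uq_{x1}q_{x2}.
\tag{2}
$$

The zero-energy states of $h_x$ are the pair of colors 1 and 2 and the single atom of color 3. The order parameter is $s_x=(-1)^x(2n_{x3}-1)$. The double occupancy $D_{\alpha\beta}$ is the site average of $\langle n_{x\alpha}n_{x\beta}\rangle$.

**Theorem.** Let $d\ge2$ and $0<\eta<1$. There are constants $p=p(d)$ and $A=A(d,\eta)$ with the following property. Suppose that

$$
\epsilon_1>0,\qquad \epsilon_2\ge A\,t\,w^{p},
\tag{3}
$$

and put $\Delta=t^2/[A(t+\epsilon_1)w^p]$. Then the following statements hold for every $U\ge0$.

(i) For large $M$, the two lowest levels of $H$ in Fock space lie at least $\Delta$ below all others. Their splitting vanishes faster than any power of $1/M$. In every state in their span and for every color, $\langle a^\dagger_{x\alpha}a_{y\alpha}\rangle$ decays faster than any power of $|x-y|$, uniformly in $M$.

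(ii) In the Gibbs state at temperature $T\le\Delta$, $\langle s_xs_y\rangle\ge1-\eta$ for all $M$, $x$, and $y$.

(iii) For $T\le\Delta$ and $M\to\infty$,

$$
(D_{12},D_{13},D_{23})=\left(\frac{1+m}4,\frac{1-m}4,0\right)+O\!\left(\sqrt{\frac{t^2}{\epsilon_1\epsilon_2}+\frac T{\epsilon_1}}\right),
\tag{4}
$$

$$
m=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac{\epsilon_1}{\sqrt{\epsilon_1^2+4t^2(\sum_j\cos k_j)^2}},
$$

and the error in Eq. (4) is at most $\eta$.

For (ii) and (iii), $p=2d+3$ suffices.

By (i), no color has a jump in its momentum distribution, so all three quasiparticle weights vanish. Equation (4) joins the CSMT values $(1/4,1/4,0)$ smoothly to the PMI values $(1/2,0,0)$. For large $\epsilon_2$, condition (3) excludes only $\epsilon_1\lesssim t(At/\epsilon_2)^{1/p}$. The gap is therefore open across the CSMT-PMI boundary of Ref. [3], which lies at $\epsilon_1\sim t$. That boundary belongs to the paramagnetic solution and is absent from the ground state in the region (3).

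We use the following conventions. The constants $C$ may depend on $d$ and $\eta$, and the exponents $p$ only on $d$. Both may grow from line to line. The symbol $\varphi$ denotes a decreasing function that decays faster than any power and is independent of the couplings and of $M$. Distances are graph distances, and $F(\mathcal H)=-T\ln{\rm Tr}\,e^{-\mathcal H/T}$. The case $T=0$ is obtained as a limit.

A *wall* of a sign function is a bond across which it changes. We write $N_{\rm w}$ for the number of walls of $s$. For a sign function $\zeta$, the unitary $\Theta_\zeta$ maps $a_{x\alpha}$ to $(-1)^xa^\dagger_{x\alpha}$ where $\zeta_x=-1$, and fixes the other $a_{x\alpha}$. It sends $s$ to $\zeta s$ and preserves each $q_{x\alpha}$. It also preserves the hopping, except on the walls of $\zeta$. The global transformation is denoted by $\Theta$. All local Hamiltonian terms and generators constructed below are even and $\Theta$-invariant.

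We begin with a criterion for a gap. Let $b^+_{x\alpha}$ be a complete set of canonical annihilation operators, linear in the $a_{y\alpha}$ and $a^\dagger_{y\alpha}$, with $b^{+\dagger}_{x3}b^+_{x3}=(1-s_x)/2$. Let $b^-=\Theta b^+\Theta^\dagger$, and let $\Omega_\pm$ be the vacua of $b^\pm$. The defect number

$$
\mathcal N=N_{\rm w}+\sum_{x,\pm}\sum_{\alpha=1,2}\frac{1\pm s_x}{2}\,b^{\pm\dagger}_{x\alpha}b^\pm_{x\alpha}
$$

is at least one on the orthogonal complement of $\Omega_\pm$.

**Lemma 1.** Let $H_{\rm ref}$ consist of arbitrary on-site terms and of bounded-range terms with total norm at most $Ct$ per site. Suppose that $H_{\rm ref}\Omega_\pm=0$ and $H_{\rm ref}\ge g\mathcal N$, with $\xi=t/g\ge1$. Suppose that the coefficients of $b^+_{x\alpha}$ at site $y$ are bounded by $C\xi e^{-|x-y|/(C\xi)}$. Let $B=\sum_xB_x$ have bounded range and $\|B_x\|\le\kappa$. If $\kappa\le g\xi^{-p}/C$ with $p$ and $C$ large enough, then $H_{\rm ref}+B$ has the properties in (i), with gap $g/2$.

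*Proof.* We adapt the spectral-flow method and the relative bounds of Refs. [10] to two vacua. An operator has *tails* $\varphi(r)$ about $x$ if, for each $r$, it is within $\varphi(r)$ in norm of an operator of the same parity supported within distance $r$ of $x$. We use two consequences of the fermionic Lieb-Robinson bounds [11].

(a) Under $H(u)=H_{\rm ref}+uB$, the Heisenberg operator $B_x(v)$ has tails $C\kappa e^{Ct|v|-r}$. On-site terms do not affect this bound, since they can be removed in the interaction picture.

(b) Evolution for unit time by a sum of even terms, one per site and with tails $\varphi(r)$, preserves rapid decay of tails. The bounds do not depend on the number of modes per site.

Suppose that, up to a given $u\le1$, the two lowest levels stay at least $g/2$ below the rest. Call their projector $\mathcal P(u)$. Choose a real even Schwartz function $f$ with $\int f=1$, whose Fourier transform vanishes outside $(-1/2,1/2)$. Define

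$$
\bar B_x=\int gf(gv)B_x(v)\,dv,\qquad G=\sum_x\int gf(gv)\int_0^vB_x(v')\,dv'dv .
$$

Then $[\bar B_x,\mathcal P]=0$ and $B+i[H(u),G]=\sum_x\bar B_x$. Comparison with the derivative of $[H(u),\mathcal P]=0$ gives $\mathcal P'=i[G,\mathcal P]$. The solution of $\mathcal U'=iG\mathcal U$, $\mathcal U(0)=1$, therefore satisfies

$$
\mathcal U^\dagger H(u)\,\mathcal U=H_{\rm ref}+\sum_xI_x,\qquad I_x=\int_0^u\mathcal U^\dagger\bar B_x\,\mathcal U\,du',
$$

with $[I_x,\mathcal P(0)]=0$. By (a), $\bar B_x$ has tails $\kappa\varphi(r/\xi)$, and the terms of $G$ have tails $(\kappa/g)\varphi(r/\xi)$. We group the sites into blocks of side $\lceil\xi\rceil$. Since $\kappa\xi^d\le g$, (b) shows that $I_x$ has tails $\kappa\varphi(r/\xi)$.

By symmetry, $I_x$ has equal expectations in $\Omega_\pm$. We subtract this constant. The truncation of $I_x$ to radius $r_*=\lfloor M/4\rfloor$ commutes with some $s_y$, so it cannot connect $\Omega_+$ to $\Omega_-$. Hence $\|I_x\Omega_\pm\|\le\kappa\varphi(r_*/\xi)$.

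Next, $\|[I_x,b^\pm_{y\alpha}]\|\le\kappa\xi^p\varphi(|x-y|/\xi)$. Average $I_x$ over conjugation by each Majorana operator of the $b^\pm$ modes beyond distance $r$. This changes $I_x$ by at most $\kappa\xi^p\varphi(r/\xi)$ and gives an operator $I'$ built from the $b^\pm$ modes within distance $r$. If $\Pi^\pm_r$ projects onto the vacuum of those modes, then $\|I'\Pi^\pm_r\|=\|I'\Omega_\pm\|$. With $\Pi_r=\Pi^+_r+\Pi^-_r$ we obtain

$$
\|I_x\Pi_r\|\le\kappa\xi^p\varphi(r/\xi)\qquad(r\le r_*).
$$

The projectors $E_0=1-\Pi_0$, $E_r=\Pi_{r-1}-\Pi_r$, and $E_{r_*+1}=\Pi_{r_*}$ resolve the identity. They obey $\|E_rI_xE_{r'}\|\le\kappa\xi^p\varphi(\max(r,r')/\xi)$. The Schwarz inequality then gives $\pm I_x\le\kappa\xi^p\sum_r\varphi(r/\xi)E_r$. For $r\le r_*$, $E_r\le1-\Pi_r$ is bounded by the part of $\mathcal N$ within distance $r$ of $x$. Summation over $x$ yields

$$
\pm\sum_xI_x\le C\kappa\xi^p\mathcal N+O(M^{-\infty})\le\tfrac14H_{\rm ref}+O(M^{-\infty}).
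$$

The splitting is thus $O(M^{-\infty})$, and the gap is at least $3g/4-O(M^{-\infty})$. For large $M$, continuity extends the assumption to $u=1$.

Finally, let $r=|x-y|/5$. Up to rapidly decaying errors, $\mathcal U^\dagger a^\dagger_{x\alpha}\mathcal U$ and $\mathcal U^\dagger a_{y\alpha}\mathcal U$ are odd operators in the $b^\pm$ modes of two disjoint balls of radius $r$. This follows by the same truncation, using anticommutators. Their product has zero expectation in $\Omega_\pm$ and does not connect $\Omega_+$ to $\Omega_-$. ∎

For positive temperatures, we need a Peierls argument that does not require positive path weights. We obtain one by tilting the Gibbs state. Exponential tilts are also used in Ref. [9], and a quantum Peierls argument for perturbed classical magnets is given in Ref. [12].

**Lemma 2.** For Hermitian $\mathcal H$, $\Phi\ge0$, and $\theta,\gamma>0$, put $\mathcal H_\theta=\frac12(e^{\theta\Phi}\mathcal He^{-\theta\Phi}+{\rm h.c.})$. In the Gibbs state $\rho$ of $\mathcal H$,

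$$
{\rm Prob}(\Phi=0)\le\exp\left[-\frac{F(\mathcal H_\theta+\gamma\Phi)-F(\mathcal H)}{T+\gamma/(2\theta)}\right].
\tag{5}
$$

*Proof.* Let $z={\rm Tr}\,\rho e^{-2\theta\Phi}$, which bounds the probability from above. The states

$$
\rho_1=e^{-\theta\Phi}\rho\,e^{-\theta\Phi}/z,\qquad\rho_2=\rho^{1/2}e^{-2\theta\Phi}\rho^{1/2}/z
$$

have the same spectrum, and hence the same entropy $\mathcal S$. Also ${\rm Tr}\rho_1\mathcal H_\theta={\rm Tr}\rho_2\mathcal H$. Since $\rho_2\le\rho/z$, operator monotonicity of the logarithm gives

$$
{\rm Tr}\rho_2\mathcal H-T\mathcal S-F(\mathcal H)=T\,{\rm Tr}\rho_2(\ln\rho_2-\ln\rho)\le-T\ln z .
$$

Jensen's inequality gives $2\theta\,{\rm Tr}\rho_1\Phi\le\ln{\rm Tr}\rho_1e^{2\theta\Phi}=-\ln z$. Using $\rho_1$ as a trial state for $\mathcal H_\theta+\gamma\Phi$ proves Eq. (5). ∎

To define contours, cut $\Lambda$ into cells with a cubic grid of spacing $\ell$. Two cells are linked if their distance is at most $\ell$. A *cluster* is a linked component of the set of cells containing an endpoint of a wall of $s$.

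For a linked set $\Gamma$ of $n$ cells, let $R$ be the set of sites within distance $\ell$ of $\Gamma$. It is connected, and $|R|\le C\ell^dn$. Call $\zeta$ *admissible* if the cells containing endpoints of its walls are exactly those of $\Gamma$. Such a function has at least $n/2$ walls. We set

$$
\Phi(s)=\min_{\zeta\ {\rm admissible}}\#\{x\in R:s_x\ne\zeta_x\}.
$$

Changing one $s_x$ changes $\Phi$ by at most one.

If $\Gamma$ is a cluster, its walls meet every plaquette an even number of times. They are therefore the walls of an admissible function $\zeta_\Gamma$. No other wall enters $R$, so $s=\pm\zeta_\Gamma$ on $R$ and $\Phi=0$.

Moreover, $s=\pm\prod_\Gamma\zeta_\Gamma$. If $s_x\ne s_y$, some $\zeta_\Gamma$ differs at $x$ and $y$. This cluster lies within distance $Cn\ell$ of $x$ or $y$. Indeed, either its bounding box spans $\Lambda$ in some direction, so that $M\le Cn\ell$, or the complement of the box is connected, so that the box contains $x$ or $y$. Here we use $d\ge2$. There are at most $C_0^n$ such sets $\Gamma$, with $C_0$ depending only on $d$.

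Suppose now that, for some $c>0$ and every $\Gamma$,

$$
F(\mathcal H_\theta+4dc\,\Phi)\ge F(\mathcal H)+cn/4,\qquad T\le dc/\theta .
\tag{6}
$$

By Lemma 2, $\Gamma$ is a cluster with probability at most $e^{-\theta n/(12d)}$. We fix $\theta=\theta(d,\eta)$ so large that the sum over $\Gamma$ is below $\eta/4$. Then Eq. (6) implies $\langle s_xs_y\rangle\ge1-\eta/2$.

In both regimes we use a strictly local Schrieffer-Wolff transformation. Let $H_*$ be diagonal in the occupation numbers. Let $S_X$ be anti-Hermitian, with $S_X$ and $O_X=[H_*,S_X]$ supported in sets $X$ of bounded diameter and bounded overlap. We sort the sets into boundedly many layers of disjoint sets, and let $W$ be the product of the gates $e^{-S_X}$, layer by layer. Conjugation by $W$ enlarges supports by a bounded amount, and

$$
e^{S_X}H_*e^{-S_X}=H_*-\int_0^1e^{uS_X}O_Xe^{-uS_X}du .
\tag{7}
$$

Thus $H_*$ enters the corrections only through $O_X$. This makes our estimates uniform in $U$.

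We now treat the paired regime, $\lambda\equiv t/\epsilon_1\le\lambda_0$, with $\lambda_0(d,\eta)$ sufficiently small. Let $P_x$ project onto $h_x=0$. Write $P_X=\prod_{x\in X}P_x$ and $Q_X=\sum_{x\in X}(1-P_x)$. We take

$$
H_*=H_0,\qquad S_b=(h_x+h_y)^{-1}K_bP_b-{\rm h.c.}
$$

Since $P_bK_bP_b=0$, we have $\|S_b\|\le C\lambda$ and $O_b=K_bP_b+P_bK_b$. By Eq. (7), the bond $b$ contributes to $W^\dagger HW-H_0$ the operator

$$
(K_b-O_b)+[S_b,K_b-\tfrac12O_b]+\text{cross terms}+O(t\lambda^2),
$$

supported in a bounded connected set $X$. The cross terms are commutators of $S_{b'}$, $b'\ne b$, with $K_b$ or $O_b$.

The first term annihilates $P_X$. The cross terms vanish between two factors $P_X$, because they change exactly one occupation number at some site. The second term gives $-P_bK_b(h_x+h_y)^{-1}K_bP_b$. Exchanging a pair with a single atom takes three hops, so this operator is diagonal. It equals $0$ on a wall and $-J$ otherwise, where

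$$
J=\frac{t^2}{U_{13}-U}+\frac{t^2}{U_{23}-U}+\frac{t^2}{U_{13}+U_{23}},\qquad\frac{t\lambda}{2}\le J\le\frac{3t\lambda}2 .
$$

Such second-order couplings have been used formally before [5]. Up to a constant, we find

$$
H'\equiv W^\dagger HW=H_{\rm cl}+\sum_bV_b,\qquad H_{\rm cl}=H_0+JN_{\rm w}.
\tag{8}
$$

In the spirit of Ref. [8], we say that a local Hermitian term $Y$ on $X$ has *order* $k$ if

$$
\|Y\|\le C\epsilon_1\lambda^k,\quad\|YP_X\|\le C\epsilon_1\lambda^{k+1},\quad\|P_XYP_X\|\le C\epsilon_1\lambda^{k+2}.
$$

Each $V_b$ has order one. The Schwarz inequality gives, for any term of order one,

$$
\pm Y\le CtQ_X+Ct\lambda^2 .
\tag{9}
$$

To prove (i), we iterate the transformation. Given $Y$ of order $k$, enlarge $X$ to a connected set containing the support of $Y$ and all its neighbors. Let $H_X$ be the part of $H_{\rm cl}$ inside $X$. Its kernel consists of the two checkerboards, with projector $\Pi_X\le P_X$. The term $Y$ cannot connect them and has equal expectations in them. After subtracting a constant, which also has order $k$, we have $\Pi_XY\Pi_X=0$.

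Take $H_*=H_{\rm cl}$ and $S_X=H_X^{-1}Y\Pi_X-{\rm h.c.}$ This generator commutes with the terms of $H_{\rm cl}$ not contained in $X$. Therefore $O_X=Y\Pi_X+\Pi_XY$, and $Y-O_X$ annihilates $\Pi_X$. Both operators have order $k$. Since $H_X\ge\epsilon_1(1-P_X)+J(P_X-\Pi_X)$,

$$
\|S_X\|\le C\lambda^k,\qquad\|[S_X,P_X]\|\le C\lambda^{k+1}.
$$

The same bounds hold for $e^{-uS_X}-1$. They imply that conjugation changes a term of order $j$ by a term of order $j+k$. Each step thus raises the order of the remainder by one.

After a fixed number of steps, $H$ becomes $H_{\rm cl}+\sum Y+B$ plus a constant. Every $Y$ has order one and annihilates its $\Pi_X$, and the terms of $B$ have order $p+3$, with $p$ from Lemma 1. Multiplying Eq. (9) on both sides by $1-\Pi_X$ gives $\pm Y\le C\lambda H_X$. Hence

$$
H_{\rm ref}\equiv H_{\rm cl}+\sum Y\ge\tfrac12H_{\rm cl}\ge\tfrac12J\mathcal N,
$$

where $b^\pm$ are the on-site modes whose vacua are the checkerboards. We have $g=J/2$, $\xi\le4/\lambda$, and $\kappa\le CJ\lambda^{p+1}$. Lemma 1 applies for small $\lambda$. The transformations have bounded range, so (i) follows.

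To prove (ii), we verify Eq. (6) for $H'$, with $\ell=1$ and $c=J$. Let $X$ now be the union of the supports of those $V_b$ that meet $R$, so that $|X|\le Cn$. Only these terms are affected by the tilt. For fixed occupations outside its support, each is a matrix of bounded size whose entries are multiplied by bounded factors. Equation (9) therefore still holds after the tilt. Define $H_R$ by deleting these terms from $H'$ and adding $-CtQ_X$. Then

$$
H'_\theta\ge H_R-Ct\lambda^2n,\qquad H_R\ge H'-CtQ_X-Ct\lambda^2n .
\tag{10}
$$

The operator $H_R$ conserves $s$ on $R$. Let $F_s$ be its free energy in the sector $s$, and let $\zeta$ attain $\Phi(s)$. The transformation $\Theta_\zeta$ changes only the terms of $JN_{\rm w}$ on the walls of $\zeta$. All but at most $2d\Phi$ of these bonds are walls of $s$. Thus $F_s\ge F_{\zeta s}+J(n/2-4d\Phi)$. Since $F_{\zeta s}\ge F(H_R)$, summation over the sectors gives

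$$
F(H_R+4dJ\Phi)\ge F(H_R)+Jn/2-CTn .
\tag{11}
$$

It remains to compare $F(H_R)$ with $F(H')$. For $x\in b$ we have $P_xK_bP_x=0$, so $\pm K_b\le\epsilon_1(1-P_x)/(4d)+Ct\lambda$. Hence $H-\frac12\epsilon_1Q_X\ge H_{\rm out}-Ct\lambda n$, where $H_{\rm out}$ omits all terms touching $X$. Freezing $X$ in a zero-energy configuration gives $F(H)\le F(H_{\rm out})+CTn$. Concavity of $F(H-uQ_X)$ on $0\le u\le\epsilon_1/2$ now yields

$$
F(H-CtQ_X)\ge F(H)-C\lambda(t\lambda+T)n .
$$

Also $\|WP_xW^\dagger-P_x\|\le C\lambda$ implies $WQ_XW^\dagger\le2Q_X+C\lambda^2n$. With Eq. (10), this gives $F(H_R)\ge F(H')-C(t\lambda^2+T)n$. Equation (11) then shows that

$$
F(H'_\theta+4dJ\Phi)-F(H')\ge\left[J/2-C(J\lambda+T)\right]n .
$$

This is Eq. (6) for small $\lambda$ and $T\le J/C$. Undoing $W$ changes $\langle s_xs_y\rangle$ by at most $C\lambda$, which proves (ii) in the paired regime. We now fix $\lambda_0$.

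We turn to the regime $\epsilon_1<t/\lambda_0$, which contains the CSMT region. Here the hopping of color 1 must be treated exactly. As in Refs. [3,4], the effective model is the Falicov-Kimball Hamiltonian

$$
H_{\rm FK}=-t\sum_{\langle x,y\rangle}(a^\dagger_{x1}a_{y1}+{\rm h.c.})+\epsilon_1\sum_xq_{x1}.
$$

Restrict it to any $D\subset\Lambda$ and fix $s$. Its one-particle matrix is $\mathsf h=\tau+\epsilon_1\sigma$, where $\tau$ is the hopping matrix and $\sigma_x=2n_{x3}-1$. Its ground-state energy is $E_D(s)=\frac12\epsilon_1|D|-\frac12{\rm Tr}|\mathsf h|$.

We use a quantitative form of the Kennedy-Lieb argument [7]. Write $\mathsf h^2=\tau^2+\epsilon_1^2+\epsilon_1\{\tau,\sigma\}$. Conjugation by $(-1)^x$ reverses the last term, and ${\rm Tr}\{\tau,\sigma\}^2=8t^2N_{\rm w}$, where walls are counted in $D$. With $E=2dt+\epsilon_1$, the function $\sqrt v+v^2/(8E^3)$ is concave on $[0,E^2]$. Concavity of its trace gives ${\rm Tr}|\mathsf h|\le{\rm Tr}\sqrt{\tau^2+\epsilon_1^2}-\epsilon_1^2t^2N_{\rm w}/E^3$. Therefore

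$$
E_D(s)\ge E_D(+)+cN_{\rm w},\qquad c=\frac{\epsilon_1^2t^2}{2(2dt+\epsilon_1)^3}\ge\frac{t}{Cw^2}.
\tag{12}
$$

To prove (i), we construct localized modes for $s\equiv+1$. In this case $\sigma$ anticommutes with $\tau$. The Foldy-Wouthuysen matrix

$$
\mathsf u=\frac{|\mathsf h|+\mathsf h\sigma}{\sqrt{2|\mathsf h|(|\mathsf h|+\epsilon_1)}}
$$

is orthogonal and satisfies $\mathsf h\mathsf u=\mathsf u\sigma|\mathsf h|$. It has the form $f_1(\tau)+f_2(\tau)\sigma$, with $f_1$ and $f_2$ analytic and bounded for $|{\rm Im}\,z|\le\epsilon_1/2$. Chebyshev approximation gives $|\mathsf u_{xy}|\le Cwe^{-|x-y|/(Cw)}$.

Let $b^+_{x1}$ be $\sum_y\mathsf u_{yx}a_{y1}$ on even sites and its adjoint on odd sites. Let $b^+_{x2}$ be the on-site mode whose vacuum has $q_{x2}=0$. For $s\equiv+1$ we have $H_{\rm FK}-E_\Lambda(+)\ge\epsilon_1\sum_xb^{+\dagger}_{x1}b^+_{x1}$. In a general sector $s$, put $\tilde b_x=\Theta_sb^+_{x1}\Theta_s^\dagger$. Since $\Theta_s$ changes the hopping only on walls,

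$$
\epsilon_1\sum_x\tilde b^\dagger_x\tilde b_x\le H_{\rm FK}-E_\Lambda(+)+2tN_{\rm w}.
$$

If $x$ is at distance $r$ from the nearest wall, then $\|\tilde b_x-b^{s_x}_{x1}\|\le Cw^pe^{-r/(Cw)}$. It follows that $\mathcal N\le2\sum\tilde b^\dagger_x\tilde b_x+Cw^pN_{\rm w}+\sum q_{x2}$. With Eq. (12), we obtain

$$
\mathcal N\le\frac{Cw^p}t\left[H_{\rm FK}-E_\Lambda(+)\right]+\sum_xq_{x2}.
\tag{13}
$$

Let $K'_b$ be the hopping of colors 2 and 3, and let $P'_b=(1-q_{x2})(1-q_{y2})$. Apply Eq. (7) with $H_*=\sum h'_x$, where $h'_x=h_x-\epsilon_1q_{x1}$, and with $S_b=(h'_x+h'_y)^{-1}K'_bP'_b-{\rm h.c.}$ Since $\|S_b\|\le Ct/\epsilon_2$, we get $W^\dagger HW=E_\Lambda(+)+H_{\rm ref}+B$, with $\kappa\le Ct^2/\epsilon_2$ and

$$
H_{\rm ref}=H_{\rm FK}-E_\Lambda(+)+H_*+\sum_b(1-P'_b)K'_b(1-P'_b).
$$

This operator annihilates $\Omega_\pm$. Its last two terms together are at least $(\epsilon_2-Ct)\sum q_{x2}$. Equation (13) gives $H_{\rm ref}\ge g\mathcal N$ with $g=t/(Cw^p)$. Condition (3) then implies the hypothesis of Lemma 1, and (i) follows.

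For (ii), we must use Eq. (12) in a region coupled to an interacting exterior. A checkerboard shell screens that exterior, as the next lemma shows.

**Lemma 3.** Suppose that $[a_{x1},\mathcal H]=\sum_y\mathsf h_{xy}a_{y1}$ for $x\in D$. Here $\mathsf h$ is real and symmetric, with nearest-neighbor hopping of modulus at most $t$. Let $D_0\subset D$ have distance at least $L\ge3$ from $\Lambda\setminus D$. Suppose that the restriction of $\mathsf h$ to $D\setminus D_0$ has no spectrum in $(-\epsilon_1,\epsilon_1)$. Put $\delta=Cwe^{-L/(Cw)}$, and assume $t\delta^{1/3}\le\epsilon_1/2$. Delete the color-1 hopping on any set of bonds inside $D_0$. The change of $F(\mathcal H)$ then equals that for free fermions with the restricted matrix $\mathsf h_D$, up to $Ct\delta^{1/3}|D|$.

*Proof.* Add a potential $u$ for color 1 on $D$, with $|u|\le u_0=t\delta^{1/3}$. This changes each free energy by at most $u_0|D|$. Now switch off the hopping linearly. The derivative of the free energy is the trace of the one-particle density matrix against a matrix on $D_0$ of norm at most $2dt$. It suffices to compare the two density matrices on $D_0$ along this path.

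The map $\mathcal LY=[Y,\mathcal H]$ is self-adjoint for the Gibbs scalar product $(Y,Y')=\langle\{Y^\dagger,Y'\}\rangle$. The $a_{x1}$ are orthonormal, and

$$
\langle a^\dagger_{x1}a_{y1}\rangle=(a_{x1},f_T(\mathcal L)a_{y1}),\qquad f_T(E)=(1+e^{E/T})^{-1}.
$$

On the modes in $D$, $\mathcal L$ acts as $\mathsf h_D$ (now including $u$) plus a boundary coupling of norm at most $2dt$.

Conjugate the shell matrix by $e^{a\,{\rm dist}(x,D_0)}$, with $e^a=1+\epsilon_1/(8dt)$. This changes it by at most $\epsilon_1/4$. Its resolvent at $i\nu$ across the shell therefore has norm at most $(4/\epsilon_1)e^{-a(L-2)}$, which is the Combes-Thomas estimate [13]. We apply the resolvent identity at the outer and inner boundaries of the shell, and bound the other two resolvents by $1/|\nu|$. This gives

$$
\left\|1_{D_0}\left[(i\nu-\mathcal L)^{-1}-(i\nu-\mathsf h_D)^{-1}\right]1_{D_0}\right\|\le t\delta/\nu^2 .
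\tag{14}
$$

Put $\omega=t\delta^{2/3}$, $T'=\max(T,\omega)$, and $\psi(E)=\omega^2/(\omega^2+E^2)$. Then $|f_T-f_{T'}|\le\psi$. By Eq. (14) and the Matsubara series, the compressions of $f_{T'}(\mathcal L)$ and $f_{T'}(\mathsf h_D)$ to $D_0$ differ by at most $t\delta/\omega$. The same holds for $\psi$, by Eq. (14) at $\nu=\omega$. The trace norm of the difference of the density matrices on $D_0$ is therefore at most

$$
2\delta^{1/3}|D|+2\,{\rm Tr}\,\psi(\mathsf h_D).
$$

The average of ${\rm Tr}\,\psi(\mathsf h_D)$ over $u$ is at most $\pi\omega|D|/(2u_0)=\pi\delta^{1/3}|D|/2$. Integration along the path proves the lemma. ∎

We now verify Eq. (6) for $H$, with $c$ from Eq. (12). Choose

$$
k=\lceil\epsilon_1/c\rceil\le Cw,\qquad L=\lceil C_1w^{1+1/d}\rceil,\qquad\ell=kL,
$$

with $C_1$ large. Define $H_R$ by deleting from $H$ all $h'_x$ with $x\in R$ and all $K'_b$ touching $R$. The operator $K'_b$, tilted or not, has norm at most $Ct$ and reverses $q_{x2}$ at each endpoint. It is therefore bounded below by $-\epsilon_2q_{x2}/(4d)-Ct^2/\epsilon_2$. Choosing the endpoint in $R$, we find

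$$
H_\theta\ge H_R+\frac{\epsilon_2}2\sum_{x\in R}q_{x2}-\frac{Ct^2}{\epsilon_2}|R| .
\tag{15}
$$

The operator $H_R$ conserves $s$ on $R$ and does not involve color 2 there. Let $F_s$ be its free energy with $s$ fixed and $q_{x2}=0$ on $R$. The compression of $H$ to this sector equals that of $H_R$, so $F_s\ge F(H)$.

Let $\zeta$ attain $\Phi=\Phi(s)$. One of the $k$ shells $(j-1)L<{\rm dist}(x,\Gamma)\le jL$ contains at most $\Phi/k$ sites with $s_x\ne\zeta_x$. Correcting them gives a configuration $s'$ with $F_s\ge F_{s'}-c\Phi$. Let $D$ and $D_0$ be the sets within distance $jL$ and $(j-1)L+1$ of $\Gamma$, respectively. Let $\zeta'$ equal $s'$ on $D$ and $\zeta$ elsewhere. Its walls lie inside $D_0$, and there are at least $n/2-2d\Phi$ of them.

The configuration $s''=\zeta's'$ equals $+1$ on $D$. Once the color-1 hopping on the walls of $\zeta'$ is deleted, $\Theta_{\zeta'}$ makes the sectors $s'$ and $s''$ unitarily equivalent. This holds both for $H_R$ and for $H_{\rm FK}$ restricted to $D$. Neither configuration has a wall in $D\setminus D_0$, so Lemma 3 applies to both. With Eq. (12), it gives

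$$
F_{s'}-F_{s''}\ge c\,(n/2-2d\Phi)-C(T+t\delta^{1/3})|R| .
$$

We use $F_{s''}\ge F(H)$, sum over the $4^{|R|}$ configurations of colors 2 and 3 on $R$, and apply Eq. (15). The result is

$$
F(H_\theta+4dc\,\Phi)-F(H)\ge n\left[\frac c2-C\ell^d\left(\frac{t^2}{\epsilon_2}+T+t\delta^{1/3}\right)\right].
$$

Here $\ell^d\le CC_1^dw^{2d+1}$ and $\delta\le Cw\exp(-C_1w^{1/d}/C)$. For large $C_1$, the last error is below $c/8$ for all $w$, and the hypothesis on $\delta$ in Lemma 3 holds. The other errors total less than $c/8$ if $\epsilon_2\ge Atw^{2d+3}$ and $T\le t/(Aw^{2d+3})$ with $A$ large. This proves Eq. (6) and completes the proof of (ii).

We finally derive the double occupancies, for both regimes at once. Set $\kappa_0=Ct^2/\epsilon_2+T\ln8$. By Eq. (12), the lowest energy per site of $H_{\rm FK}$ with coupling $v$ in place of $\epsilon_1$ is

$$
e(v)=\frac v2-\frac1{2|\Lambda|}{\rm Tr}\sqrt{\tau^2+v^2},\qquad|e''(v)|\le\frac1{2v}.
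$$

The trial state $\Omega_+$ gives $\langle H\rangle/|\Lambda|\le e(\epsilon_1)+T\ln8$. Equation (15), without the tilt and with $R=\Lambda$, holds for all couplings. Denoting site averages by a bar, we obtain

$$
\bar q_2\le2\kappa_0/\epsilon_2,\qquad\langle H_{\rm FK}\rangle/|\Lambda|\le e(\epsilon_1)+\kappa_0 .
$$

The variational principle now gives $(v-\epsilon_1)\bar q_1\ge e(v)-e(\epsilon_1)-\kappa_0$. Our hypotheses imply $\kappa_0/\epsilon_1\le C/A$. Taking $v=\epsilon_1\pm\sqrt{\kappa_0\epsilon_1}$ yields $|\bar q_1-e'(\epsilon_1)|\le C\sqrt{\kappa_0/\epsilon_1}$, and $e'(\epsilon_1)\to(1-m)/2$ as $M\to\infty$.

Particle-hole symmetry gives $\bar q_1=2D_{13}$, $\bar q_2=2D_{23}$, and $2D_{12}=1-\bar q_1-\bar q_2+2\overline{q_1q_2}$. Since $0\le\overline{q_1q_2}\le\bar q_2$, Eq. (4) follows. This completes the proof of the theorem. ∎

The argument for the paired regime extends to $N\ge3$ colors with $U_{\alpha\beta}=\bar Uu_{\alpha\beta}$ and fixed $u_{\alpha\beta}>0$. The on-site energy is lowest when the occupied and empty colors form a maximum cut of the graph with weights $u_{\alpha\beta}$. For almost all weights this cut is unique. There are then exactly two on-site ground states, related by $\Theta$ and differing in at least three occupation numbers. These are the only on-site properties we used, with $\epsilon_1$ playing the role of the on-site gap. Statements (i) and (ii) therefore hold for large $\bar U/t$, with $\Delta\propto t^2/\bar U$ and constants depending on $N$ and the weights.

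In summary, we have proved that half-filled three-component repulsive fermions form a gapped insulator with checkerboard order at positive temperature throughout the region (3). Within this region, the CSMT state and the PMI are two limits of one phase. Equation (4) describes the crossover between them in terms of quantities that color-resolved microscopes measure [2].

We have not optimized the constant $A$, so the theorem does not locate the phase boundaries at intermediate coupling. It also leaves open the vicinity of the SU(3) point and the narrow window around $U_{12}=U_{13}$. In $d=2$ that line itself must be excluded, because colors 2 and 3 then have an SU(2) symmetry that cannot break at positive temperature [14].
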